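\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\cf}{{\mathfrak c}}
\newcommand{\bn}{{\mathfrak b}}
\newcommand{\hn}{{\mathfrak h}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Pure states on the Calkin algebra]
      {Pure states on the Calkin algebra are multiplicative on masas
       but need not be determined by them}
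\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that every state on the Calkin algebra restricts to a pure
state on some masa, but that some pure state is not the unique extension of
its restriction to any masa. Thus, modulo the compact operators, a question
of Kadison and Singer has a positive answer and Anderson's conjecture is
false.
\end{abstract}

\maketitle

Fix a separable infinite-dimensional Hilbert space $H$. We write
$\Cc(H) = \Bc(H)/\Kc(H)$ for the Calkin algebra, $\dot a$ for the class of
an operator $a$, and $\cf$ for $2^{\aleph_0}$. By a {\it masa} we mean a
maximal abelian self-adjoint subalgebra. A state is {\it determined} by a
subalgebra if no other state agrees with it on that subalgebra.

There have been two proposals for describing the pure states on $\Bc(H)$ by
commuting observables. Kadison and Singer \cite{KS} asked whether each pure
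state is pure, that is, multiplicative, on some masa. Anderson \cite{A2}
conjectured that each is {\it diagonalizable}, meaning that it is the limit
along an ultrafilter of the vector states of an orthonormal basis. By the
theorem of Marcus, Spielman and Srivastava \cite{MSS}, his conjecture says
exactly that each pure state is determined by an atomic masa. Akemann and
Weaver \cite{AW} refuted both proposals under the continuum hypothesis, and
Koszmider \cite{K} refuted the second in ZFC.

However, apart from the vector states, every pure state on $\Bc(H)$ comes
from a pure state on $\Cc(H)$, and $\Cc(H)$ has $2^\cf$ masas where $\Bc(H)$
has only $\cf$ \cite{AW}. Both counterexamples are built by listing masas
and defeating them one at a time, so they do not reach the additional ones.
The projections used in \cite{K} even commute modulo $\Kc(H)$. Moreover,
Anderson (\cite{A0}, Theorem 9) showed under the continuum hypothesis that
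every state on $\Cc(H)$ is pure on some masa of $\Cc(H)$. So the
counterexamples might only reflect the fact that commuting families do not
lift, and both proposals might be correct once observables are allowed to
commute modulo compact operators.

We decide both questions for $\Cc(H)$ in ZFC, and the answers are opposite.
There is a pure state on $\Cc(H)$ that no abelian subalgebra determines
(Theorem \ref{TA}). This strengthens Koszmider's theorem. On the other hand,
every state on $\Cc(H)$ is pure on some masa (Theorem \ref{TB}), so
Anderson's theorem does not need the continuum hypothesis. The two proofs
are independent of each other.

We begin with the counterexample. The device of placing an operator in a
tensor factor chosen by an initial segment of its index is taken from
\cite{K}. Here operators that land in the same factor will anticommute,
and the listing of masas will be replaced by a pigeonhole argument in a
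finite measure algebra.

Partition $\Nb = \{1,2,\ldots\}$ into infinite sets $N_1, N_2, \ldots$ with
$\min N_m \geq m$, and fix free ultrafilters $\Uc_m$ with $N_m \in \Uc_m$.
Let $S_n$ be a finite-dimensional Hilbert space carrying pairwise
anticommuting self-adjoint unitaries $t_\theta$, $\theta \in \{0,1\}^n$. For
$n \in N_m$ put
$$H_n = \Cb^{l_n} \otimes \bigotimes_{\sigma \in \{0,1\}^m} S_n,$$
choosing the $l_n$ so that the dimensions $d_n = \dim H_n$ satisfy
$d_1 + \cdots + d_{n-1} \leq d_n/n^2$. Identify $H$ with $\bigoplus H_n$, let
$z_n$ be the projection onto $H_n$, and set $E(a) = \sum z_n a z_n$. For
$\alpha \in \{0,1\}^\Nb$ let $s_\alpha$ be the self-adjoint unitary which acts
on $H_n$, $n \in N_m$, as $t_{\alpha|n}$ in the factor indexed by $\alpha|m$
and as the identity in the other factors. Two properties are immediate.
\begin{enumerate}
\item[(a)]
If $\alpha \neq \beta$ and $\alpha|m = \beta|m$, then $s_\alpha$ and $s_\beta$
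anticommute on $H_n$ for all large $n \in N_m$.
\item[(b)]
If $\alpha_1|m, \ldots, \alpha_k|m$ are distinct and $n \in N_m$, then the
subspace of $H_n$ fixed by all the $s_{\alpha_i}$ has dimension $2^{-k}d_n$.
\end{enumerate}
Call a projection $p = \sum p_n$, where $p_n \leq z_n$, {\it thick} if
$\lim_{\Uc_m} \rank(p_n)/d_n = 1$ for every $m$.

Each $\Uc_m$ gives rise to a semifinite von Neumann algebra. The bounded
sequences $(x_n)$ in $\Bc(H)$ with $\sup_n \rank(x_n)/d_n < \infty$ form a
self-adjoint ideal of $\ell^\infty(\Nb, \Bc(H))$, on which
$\lim_{\Uc_m} \Tr(x_n)/d_n$ is a positive trace. Modulo null vectors this
ideal is a Hilbert algebra. Let $\Nc_m$ be its left von Neumann algebra and
$\tau_m$ the natural faithful normal semifinite trace (\cite{D}, Part I,
Chapters 5 and 6). Every bounded sequence in $\Bc(H)$ acts by left
multiplication as an element of $\Nc_m$. Constant compact sequences act as
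zero because $d_n \to \infty$, so the constant sequences give a unital
$*$-homomorphism $\rho_m: \Cc(H) \to \Nc_m$. The sequence $(z_n)$ gives a
projection $e_m \in \Nc_m$ with $\tau_m(e_m) = 1$, and $e_m$ commutes with
every $\rho_m(\dot s_\alpha)$.

\begin{lemma}\label{PAVE}
Given $a_1, a_2, \ldots \in \Bc(H)$, there is a thick projection $p$ such
that for all $j$ and $m$ the operator $pa_jp - pE(a_j)p$ has finite rank and
$$\rho_m(\dot p\dot a_j)e_m = e_m\rho_m(\dot a_j)e_m.$$
\end{lemma}

\begin{proof}
Let $p_n$ project onto the vectors in $H_n$ that are orthogonal to $a_jH_k$
and $a_j^*H_k$ for all $j \leq n$ and $k < n$. Then
$\rank(z_n - p_n) \leq 2d_n/n$, so $p = \sum p_n$ is thick. We have
$p_na_jz_k = 0 = z_ka_jp_n$ whenever $k < n$ and $j \leq n$, which proves the
first assertion. It also shows that for $n \geq j$
$$pa_jz_n - z_na_jz_n = (p_1 + \cdots + p_{n-1})a_jz_n - (z_n - p_n)a_jz_n.$$
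These operators are uniformly bounded and have rank at most $3d_n/n$, so
they define the zero element of $\Nc_m$.
\end{proof}

\begin{lemma}\label{STATE}
There is a pure state $f$ on $\Cc(H)$ such that $f(\dot s_\alpha) = 1$ for
all $\alpha$ and $f(\dot p) = 1$ for all thick $p$. Any such state satisfies
\begin{equation}
f(c) \leq \sup_m \|e_m\rho_m(c)e_m\|
\label{MASS}
\end{equation}
for all positive $c \in \Cc(H)$.
\end{lemma}

\begin{proof}
Given distinct $\alpha_1, \ldots, \alpha_k$, choose $m$ so that their
restrictions to $m$ are distinct. For $n \in N_m$ let $q_n$ project onto the
subspace in (b). Then $\dot a \mapsto \lim_{\Uc_m} \Tr(aq_n)/\Tr(q_n)$ is a
state on $\Cc(H)$. It takes the value $1$ on each $\dot s_{\alpha_i}$, and
also on $\dot p$ for each thick $p$, since $\Tr(q_n) = 2^{-k}d_n$. By
compactness some state satisfies all the required equations. The states that
do so form a weak* closed face, and any extreme point of this face is pure.

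Now lift $c$ to a positive operator $a$, and let $\lambda$ exceed the right
side of (\ref{MASS}). Let $r_n \leq z_n$ be the spectral projection of
$z_naz_n$ for $(\lambda, \infty)$. In $\Nc_m$ the sequence $(r_n)$ defines a
projection $r \leq e_m$ with $r\rho_m(c)r \geq \lambda r$, and hence $r = 0$.
As this holds for every $m$, the projection $p' = \sum (z_n - r_n)$ is thick.
Choose $p$ for the operator $a$ as in Lemma \ref{PAVE}. Regarding $f$ as a
state on $\Bc(H)$, we have $f(p) = f(p') = 1$, and therefore
$$f(a) = f(pap) = f(pE(a)p) = f(E(a)) = f(p'E(a)p') \leq \lambda. \qedhere$$
\end{proof}

The next fact is standard, but we include its short proof.

\begin{lemma}\label{DET}
Let $f$ be a pure state on $\Cc(H)$ that is determined by a unital abelian
C*-subalgebra $\Ac$. If $q$ is a projection with $f(q) = 1$ and
$\epsilon > 0$, then there is $c \in \Ac$ with $0 \leq c \leq 1$, $f(c) = 1$,
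and $\|(1-q)c\| \leq \epsilon$.
\end{lemma}

\begin{proof}
If $f|_\Ac$ is the average of two states, then the average of any state
extensions of them is $f$, so the two are equal. Thus $f|_\Ac$ is pure. The
positive contractions $c \in \Ac$ with $f(c) = 1$ are therefore directed
downward, and $\|c(a - f(a))c\| \to 0$ along this net for each $a \in \Ac$.
If the conclusion fails, choose for each $c$ a state $g_c$ with
$g_c(c(1-q)c) > \epsilon^2$. Let $g$ be a weak* cluster point of the
functionals $g_c(c\,\cdot\,c)$. Then $g$ is positive,
$g(1-q) \geq \epsilon^2$, and $g|_\Ac = g(1)f|_\Ac$. So $g/g(1)$ is a second
state that agrees with $f$ on $\Ac$, a contradiction.
\end{proof}

\begin{theo}\label{TA}
There is a pure state on $\Cc(H)$ that is not determined by any abelian
C*-subalgebra of $\Cc(H)$.
\end{theo}

\begin{proof}
Take $f$ from Lemma \ref{STATE} and suppose that it is determined by an
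abelian C*-subalgebra $\Ac$, which we may assume is unital. When $m$ is
fixed we will suppress $\rho_m$ and let $\Nc_m$ act on
$L^2(\Nc_m, \tau_m)$.

The algebra $\Ac$ need not commute with $e_m$, so we first replace $e_m$ by
something that does. Let $R_m$ be the element of least 2-norm in the 2-norm
closed convex hull of the projections $ue_mu^*$, for $u \in \Ac$ unitary.
It is a positive contraction in $\Nc_m$, and by uniqueness it commutes with
$\Ac$. If $y \in \Nc_m$ is a projection of finite trace that commutes with
$\Ac$, then $\tau_m(yue_mu^*) = \tau_m(ye_m)$ for every $u$, and so
\begin{equation}
\tau_m(yR_m) = \tau_m(ye_m).
\label{AV}
\end{equation}
Let $r_m$ be the spectral projection of $R_m$ for $[3/4, 1]$. It commutes
with $\Ac$ and has finite trace.

There is a countable set $U$ of unitaries in $\Ac$ such that each $R_m$ is a
2-norm limit of convex combinations of the $ue_mu^*$ with $u \in U$. Since
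these combinations are contractions, they also converge strongly. By Lemma
\ref{PAVE} there is a thick projection $p$ such that
\begin{equation}
\dot pu^*e_m = e_mu^*e_m
\label{LEAK}
\end{equation}
in $\Nc_m$, for all $u \in U$ and all $m$. Put $\epsilon = 1/8$. For each
$\alpha$ apply Lemma \ref{DET} to $\dot p$ and to $(1 + \dot s_\alpha)/2$, and
multiply the two resulting elements. This yields a positive contraction
$c_\alpha \in \Ac$ with
$$f(c_\alpha) = 1, \qquad \|(1 - \dot p)c_\alpha\| \leq \epsilon, \qquad
\|(1 - \dot s_\alpha)c_\alpha\| \leq 2\epsilon.$$

Fix $\alpha$. By (\ref{MASS}) there are $m = m(\alpha)$ and a unit vector $v$
in the range of $e_m$ with $\langle c_\alpha v, v\rangle \geq 1 - \epsilon^2$,
so that $\|(1 - c_\alpha)v\| \leq \epsilon$. Let $q_\alpha \in \Nc_m$ be the
spectral projection of $c_\alpha$ for $[1/2, 1]$. Then
\begin{equation}
\|(1 - q_\alpha)v\| \leq 2\epsilon = \tfrac14 \qquad\text{and}\qquad
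\|(1 - \dot s_\alpha)q_\alpha\| \leq 4\epsilon = \tfrac12.
\label{SPEC}
\end{equation}
We claim that $r_mq_\alpha \neq 0$. Each $u \in U$ commutes with $c_\alpha$,
so
$$\|(1 - \dot p)u^*v\| \leq \|(1 - \dot p)c_\alpha u^*v\|
+ \|(1 - c_\alpha)v\| \leq 2\epsilon.$$
By (\ref{LEAK}) we have $\dot pu^*v = e_mu^*v$, and hence
$\langle ue_mu^*v, v\rangle \geq 1 - 4\epsilon^2$. It follows that
$\langle R_mv, v\rangle \geq 1 - 4\epsilon^2$. As $1 - r_m \leq 4(1 - R_m)$,
this gives $\|(1 - r_m)v\| \leq 4\epsilon = 1/2$. Together with (\ref{SPEC})
we get $\|v - r_mq_\alpha v\| \leq 3/4$, which proves the claim.

There are uncountably many $\alpha$. So we can find $m$, a number
$\delta > 0$, and infinitely many $\alpha$, all with the same restriction
$\alpha|m$, for which $m(\alpha) = m$ and $\tau_m(r_mq_\alpha) \geq \delta$.
The projections $r_mq_\alpha$ commute and lie under $r_m$. A sum of more than
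$15\tau_m(r_m)/\delta$ of them has norm greater than $15$, so some sixteen of
them have a nonzero product
$$y = r_mq_{\alpha_1} \cdots q_{\alpha_{16}}.$$
This projection commutes with $\Ac$ and lies under $r_m$. Thus (\ref{AV})
gives $\tau_m(ye_m) \geq \frac34\tau_m(y)$.

Finally, let $s$ be the average of
$\dot s_{\alpha_1}, \ldots, \dot s_{\alpha_{16}}$. By (a) we have
$(e_ms)^2 = e_m/16$, and by (\ref{SPEC}) we have $\|(1-s)y\| \leq 1/2$. So
$$\|e_my\| \leq \|e_ms\| + \|(1-s)y\| \leq \tfrac34.$$
But then $\tau_m(ye_m) = \tau_m(ye_my) \leq \frac{9}{16}\tau_m(y)$, a
contradiction.
\end{proof}

We turn to the positive result. Say that a family $\Rc$ of mutually
orthogonal projections in $\Cc(H)$ {\it captures} $b \in \Cc(H)$ if
$br \neq 0$ for $\cf$ many $r \in \Rc$. The main point is that, for any state
$f$, a single family captures every positive $b$ with $f(b) > 0$. This is a
noncommutative form of the theorem of Balcar and Vojt\'a\v s \cite{BV} that
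every free ultrafilter on $\Nb$ has an almost disjoint refinement. Lemmas
\ref{SCALE}--\ref{TOWER} adapt the methods of \cite{BV} and \cite{BDS}.
Almost disjoint families were used earlier by Shelah and Stepr\=ans \cite{SS}
to construct masas of $\Cc(H)$ without the continuum hypothesis.

We will use the following familiar properties of $\Cc(H)$ (see \cite{BP, F}).
It has real rank zero, so each hereditary subalgebra has an approximate unit
of projections. Orthogonal or decreasing sequences of projections lift to
sequences of the same kind in $\Bc(H)$. Each nonzero projection is equivalent
to $1$ and dominates uncountably many orthogonal nonzero projections. We also
need three simple observations.
\begin{enumerate}
\item[(i)]
{\it If $x_1 \geq x_2 \geq \cdots$ are projections and
$\inf_j \|bx_j\| > 0$, then $br \neq 0$ for some projection $r$ that lies
under every $x_j$.} Lift the $x_j$ to a decreasing sequence $(X_j)$. Choose
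orthonormal vectors $\zeta_j \in X_jH$ whose images under a lift of $b$ have
norms bounded away from zero, and let $r$ be the class of the projection onto
their closed span.
\item[(ii)]
{\it If $y$ is a nonzero projection and $v$ is a vector in a representation
of $\Cc(H)$, then there is an isometry $V \in \Cc(H)$ with $VV^* \leq y$,
$V^*v = yv$, and $\|Vv - v\| \leq 2\|(1-y)v\|$.} Choose an isometry $S$ with
$SS^* \leq y$ and $S^*v = 0$. Put $y' = y - SS^*$ and $V = y' + S(1 - y')$.
\item[(iii)]
{\it Suppose we are given a collection of mutually orthogonal hereditary
subalgebras, called slots, and a set $B \subseteq \Cc(H)$. If for each
$b \in B$ there are $\cf$ slots that contain a projection $r$ with
$br \neq 0$, then some orthogonal family of projections taken from the slots
captures every $b \in B$.} List the elements of $B$ in order type $\cf$, each
of them $\cf$ times, and at each step take a projection from an unused slot.
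\end{enumerate}

Three facts from set theory enter. First, there are a regular uncountable
cardinal $\bn$ and nondecreasing functions $\phi_\xi: \Nb \to \Nb$,
$\xi < \bn$, such that $\phi_\xi$ is eventually below $\phi_\eta$ when
$\xi < \eta$, and no one function eventually dominates them all. Second, there
are a cardinal $\hn \leq \bn$ and almost disjoint families $\Fc_\gamma$,
$\gamma < \hn$, of infinite subsets of $\Nb$, such that every infinite set
contains all but finitely many points of some member of some $\Fc_\gamma$.
This is the base tree theorem of \cite{BPS}; see \cite{Bl} for both facts.
Third, by Solovay's splitting theorem (\cite{J}, Chapter 8) there are
disjoint stationary sets $T_\gamma \subseteq \bn$, $\gamma < \hn$, consisting
of ordinals of cofinality $\omega$.

By a {\it tower} we mean a nondecreasing family $(w_\xi)_{\xi < \kappa}$ of
projections in $\Cc(H)$, where $\kappa$ is regular and uncountable. An element
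$b$ {\it runs through} the tower if for each $\xi$ there is $\eta > \xi$ with
$b(w_\eta - w_\xi) \neq 0$. In that case
$\sup_{\eta > \xi} \|b(w_\eta - w_\xi)\|$ is a positive nonincreasing function
of $\xi$, so it is eventually constant. Hence there are $c > 0$ and a closed
unbounded set $C \subseteq \kappa$ such that
\begin{equation}
\text{if $\xi < \delta \in C$, then $\|b(w_\eta - w_\xi)\| > c$ for some
$\eta \in (\xi, \delta)$.}
\label{CLUB}
\end{equation}

\begin{lemma}\label{SCALE}
Let $(P_k)$ be a sequence of orthogonal projections in $\Bc(H)$. For
$A \subseteq \Nb$ let $p_A$ be the class of $\sum_{k \in A} P_k$. There is a
tower $(w_\xi)_{\xi < \bn}$ under $p_\Nb$ whose members commute with every
$p_A$ and are orthogonal to every $\dot P_k$, and which has the following
property. If
$$\inf_n \|bp_{[n,\infty)}(1 - w_\xi)\| > 0$$
for every $\xi$, then $b$ runs through the tower.
\end{lemma}

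\begin{proof}
For each $k$ let $(P_{k,i})_i$ be finite-rank projections increasing to
$P_k$. Put $W_\xi = \sum_k P_{k, \phi_\xi(k)}$ and $w_\xi = \dot W_\xi$. Only
the last property needs proof. Fix $\xi$ and a lift $a$ of $b$, and let
$c > 0$ be less than the displayed infimum. For each $n$ there are a number
$\psi(n)$ and a unit vector $\zeta_n$ in the range of
$\sum_{k \geq n} P_{k, \psi(n)}$ such that $W_\xi\zeta_n = 0$ and
$\|a\zeta_n\| > c$. Choose $\eta > \xi$ with $\phi_\eta(n) \geq \psi(n)$ for
infinitely many $n$. Since $\phi_\eta$ is nondecreasing,
$(W_\eta - W_\xi)\zeta_n = \zeta_n$ for these $n$. As $\zeta_n \to 0$ weakly,
we conclude that $\|b(w_\eta - w_\xi)\| \geq c$.
\end{proof}

\begin{lemma}\label{COL}
Let $(p_k)$ be a sequence of orthogonal projections in $\Cc(H)$, all lying
under a projection $p$. There is an orthogonal family of projections under
$p$, each orthogonal to every $p_k$, that captures every $b$ with
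$\limsup_k \|bp_k\| > 0$.
\end{lemma}

\begin{proof}
Lift the $p_k$ to orthogonal projections $P_k$ under a projection that lifts
$p$, and take $p_A$ and $w_\xi$ from Lemma \ref{SCALE}. For $\gamma < \hn$,
$\beta \in T_\gamma$, and $A \in \Fc_\gamma$, let the slot $(\beta, A)$ consist
of the elements of the corner cut by $p_Aw_\beta$ that are orthogonal to
$w_\xi$ for all $\xi < \beta$. Slots with different $\beta$ are clearly
orthogonal. Slots with the same $\beta$ are orthogonal because
$p_{A \cap A'}w_\beta = 0$ when $A \cap A'$ is finite. All slots lie under $p$
and are orthogonal to every $p_k$.

Suppose $\|bp_k\|$ is bounded away from zero on an infinite set $X$. As $X$
has $\cf$ almost disjoint infinite subsets, there are $\cf$ different sets
$A \in \bigcup_\gamma \Fc_\gamma$ that are almost contained in $X$. Fix one of
them, say $A \in \Fc_\gamma$. We have
$p_k \leq p_Ap_{[n,\infty)}(1 - w_\xi)$ whenever $k \in A$ and $k \geq n$, so
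$bp_A$ runs through the tower. Choose $C$ for $bp_A$ as in (\ref{CLUB}), an
ordinal $\beta \in C \cap T_\gamma$, and a sequence $\beta_j$ increasing to
$\beta$. Then (i) applies to $b$ and the projections
$x_j = p_A(w_\beta - w_{\beta_j})$. It yields a projection $r$ in the slot
$(\beta, A)$ with $br \neq 0$. The lemma now follows from (iii).
\end{proof}

\begin{lemma}\label{TOWER}
For every tower there is an orthogonal family of projections that captures
all elements which run through the tower.
\end{lemma}

\begin{proof}
Let the tower be $(w_\xi)_{\xi < \kappa}$. For each $\alpha < \kappa$ of
cofinality $\omega$ fix a sequence $\alpha_1 < \alpha_2 < \cdots$ with supremum
$\alpha$. Apply Lemma \ref{COL} to $p_k = w_{\alpha_{k+1}} - w_{\alpha_k}$ and
$p = w_\alpha - w_{\alpha_1}$, obtaining a family $\Rc_\alpha$. Its members lie
under $w_\alpha$ and are orthogonal to $w_\xi$ for $\xi < \alpha$. Thus
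$\bigcup_\alpha \Rc_\alpha$ is an orthogonal family.

If $b$ runs through the tower, take $c$ and $C$ as in (\ref{CLUB}), and let
$\alpha$ be a limit point of $C$ of cofinality $\omega$. Infinitely many of
the intervals $(\alpha_k, \alpha_{k+1}]$ meet $C$, and for these $k$ we have
$\|bp_k\| > c$. So $\Rc_\alpha$ captures $b$.
\end{proof}

For an orthogonal family $\Rc$, let $\Jc(\Rc)$ be the set of $b \in \Cc(H)$
such that $\Rc$ captures neither $b$ nor $b^*$. It is a hereditary
C*-subalgebra, norm closed because $\cf$ has uncountable cofinality. Let
$\partial\Rc \in \Cc(H)^{**}$ be the complement of its support projection.
Thus any approximate unit of $\Jc(\Rc)$ converges strongly to
$1 - \partial\Rc$. States and representations will be extended normally to
$\Cc(H)^{**}$ without comment.

\begin{lemma}\label{GAIN}
For every nonzero positive functional $f$ on $\Cc(H)$ there is an orthogonal
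family $\Rc$ with $f(\partial\Rc) > 0$.
\end{lemma}

\begin{proof}
Let $e \in \Cc(H)^{**}$ be the support of $f$. Since $f$ is faithful on
$\Mx = e\Cc(H)^{**}e$, it is enough to find some state $g$ supported under $e$
and a family $\Rc$ with $g(\partial\Rc) > 0$.

Suppose first that $\Mx$ has a minimal projection, and let $g$ be the pure
state it supports. Let $K$ be the GNS space of $g$ and $v$ its cyclic vector.
A hereditary subalgebra $\Ic$ acts irreducibly on $\overline{\Ic K}$. So if
$v \in \overline{\Ic K}$ and $y \in \Ic$ is a projection with $yv \neq 0$, then
Kadison's transitivity theorem provides a unitary $u \in \Ic + \Cb 1$ such
that the projection $uyu^* \in \Ic$ fixes $v$. Taking $\Ic = z\Cc(H)z$, we see
that every projection $z$ which fixes $v$ has a proper subprojection which
fixes $v$.

Starting from $1$, build a strictly decreasing transfinite sequence
$(z_\xi)_{\xi < \lambda}$ of projections that fix $v$, continuing for as long
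as possible. Then $\lambda$ is a limit ordinal. Put
$\Ic = \bigcap_\xi z_\xi\Cc(H)z_\xi$. We have $v \notin \overline{\Ic K}$, since
otherwise the preceding paragraph would let us continue. Hence the component
$v'$ of $v$ orthogonal to $\Ic K$ is nonzero. It is fixed by every $z_\xi$ and
annihilated by $\Ic$. Passing to a cofinal subsequence, we may assume that
$\lambda$ is a regular cardinal.

We claim that there is a tower through which every $b$ with $bv' \neq 0$ runs.
If $\lambda$ is uncountable, take $w_\xi = 1 - z_\xi$. When $b$ does not run
through this tower, $bz_\xi$ is eventually constant. Then $z_\xi b^*bz_\xi$
belongs to $\Ic$ for large $\xi$, and so $bv' = 0$. If $\lambda = \omega$,
index the sequence by $\Nb$ and choose orthogonal projections
$P_k \in \Bc(H)$ such that $\sum_{k \geq n} P_k$ lifts $z_n$ for each $n$.
(Take the successive differences of a decreasing sequence of lifts, and
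distribute a basis of the intersection of their ranges among these
differences, at most one vector to each.) The tower of Lemma \ref{SCALE} then
lies in $\Ic$, so $z_n(1 - w_\xi)v' = v'$ for all $n$ and $\xi$. By that lemma
every $b$ with $bv' \neq 0$ runs through it. This proves the claim.

Lemma \ref{TOWER} now gives a family $\Rc$ with $\Jc(\Rc)v' = 0$. Thus
$(\partial\Rc)v' = v'$, and
$\langle (\partial\Rc)v, v'\rangle = \|v'\|^2 > 0$. So $g(\partial\Rc) > 0$.

Suppose next that $\Mx$ has no minimal projections. Every $\sigma$-finite von
Neumann algebra without minimal projections has a faithful normal state whose
centralizer has no minimal projections (\cite{HU}, Lemma 2.1; compare
\cite{HS}). Let $g$ be such a state on $\Mx$, viewed as a state on
$\Cc(H)^{**}$, with GNS vector $v$. In its centralizer choose projections
$e_\sigma$, indexed by the finite binary strings, such that
$e_\emptyset = e$, $e_\sigma = e_{\sigma 0} + e_{\sigma 1}$, and
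$g(e_\sigma) = 2^{-|\sigma|}$. Put $v_\sigma = e_\sigma v$, and write
$\omega[\zeta]$ for the vector functional of $\zeta$. The centralizer
condition gives
\begin{equation}
\omega[Vv_\sigma] = \omega[Vv_{\sigma 0}] + \omega[Vv_{\sigma 1}]
\qquad \text{for all } V \in \Cc(H).
\label{SPLIT}
\end{equation}

We construct projections $z_\sigma$ and isometries $V_\sigma$ in $\Cc(H)$ with
$z_\sigma = z_{\sigma 0} + z_{\sigma 1}$ and $V_\sigma V_\sigma^* \leq z_\sigma$.
Start with $z_\emptyset = V_\emptyset = 1$. Given $z_\sigma$ and $V_\sigma$, the
two vectors $V_\sigma v_{\sigma i}$ lie in the ranges of the orthogonal
projections $V_\sigma e_{\sigma i}V_\sigma^* \leq z_\sigma$. By Kaplansky's
density theorem and real rank zero, there is a positive contraction with
finite spectrum in $z_\sigma\Cc(H)z_\sigma$ that nearly fixes the first vector
and nearly annihilates the second. Let $z_{\sigma 0}$ be its spectral
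projection for $[1/2, 1]$, and let $z_{\sigma 1} = z_\sigma - z_{\sigma 0}$. In
this way $\|(1 - z_{\sigma i})V_\sigma v_{\sigma i}\|$ can be made as small as
we please for $i = 0, 1$. Put $V_{\sigma i} = VV_\sigma$, where $V$ is given by
(ii) for the projection $z_{\sigma i}$ and the vector $V_\sigma v_{\sigma i}$.
Then $\|V_{\sigma i}v_{\sigma i} - V_\sigma v_{\sigma i}\|$ is also as small as
we please. In view of (\ref{SPLIT}), we can therefore arrange that the states
$$g_n = \sum_{|\sigma| = n} \omega[V_\sigma v_\sigma]$$
satisfy $\|g_{n+1} - g_n\| \leq 2^{-n-3}$. Since $g_0 = g$, we have
$\|g_n - g\| \leq 1/4$ for all $n$.

If $0 \leq b \leq 1$ and $g(b) \geq 1/2$, it follows that
$$\tfrac14 \leq g_n(b) \leq 2^{-n}\sum_{|\sigma| = n} \|bz_\sigma\|$$
for all $n$. The functions $x \mapsto \|bz_{x|n}\|$ on $\{0,1\}^\Nb$ decrease
with $n$. So their infimum is positive on a Borel set of positive product
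measure, and such a set has cardinality $\cf$. Use the algebras
$\bigcap_n z_{x|n}\Cc(H)z_{x|n}$ as slots. By (i) and (iii), a single family
$\Rc$ captures every such $b$. Hence $g(\partial\Rc) \geq 1/2$.
\end{proof}

\begin{lemma}\label{REF}
For every state $f$ on $\Cc(H)$ there is an orthogonal family of projections
that captures every positive $b$ with $f(b) > 0$.
\end{lemma}

\begin{proof}
An {\it enlargement} of an orthogonal family $\Rc$ is obtained as follows.
Choose a projection $y \in \Jc(\Rc)$, discard the members of $\Rc$ that are
not orthogonal to $y$, and adjoin an orthogonal family $\Sc$ of projections
under $y$. Fewer than $\cf$ members are discarded, so the resulting family
$\Rc'$ has $\Jc(\Rc') = \Jc(\Rc) \cap \Jc(\Sc)$. Also $1 - y \in \Jc(\Sc)$, so
$\partial\Sc \leq y \leq 1 - \partial\Rc$. It follows that
\begin{equation}
\partial\Rc' \geq \partial\Rc + \partial\Sc.
\label{ADD}
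\end{equation}

Let $\Rc_0$ be empty. Given $\Rc_n$, let $\Rc_{n+1}$ be an enlargement for
which the increase $f(\partial\Rc_{n+1}) - f(\partial\Rc_n)$ is at least half
the supremum of the increases over all enlargements of $\Rc_n$. Let $v$ be
the GNS vector of $f$, and put $v' = \lim_n (1 - \partial\Rc_n)v$. We claim
that $v' = 0$.

Otherwise Lemma \ref{GAIN} gives a family $\Sc$ with
$\delta = \|(\partial\Sc)v'\| > 0$. For every large $n$ there is a projection
$y \in \Jc(\Rc_n)$ with $\|yv - v'\| < \delta/2$. It is nonzero, so by (ii)
there is an isometry $V$ with $VV^* \leq y$ and $V^*v = yv$. If
$b \in \Jc(V\Sc V^*)$ is positive, then $V^*bV \in \Jc(\Sc)$, and hence
$bV\partial\Sc = 0$. This shows that
$\partial(V\Sc V^*) \geq V(\partial\Sc)V^*$. Consequently
$$f(\partial(V\Sc V^*)) \geq \|(\partial\Sc)yv\|^2 \geq \delta^2/4.$$
By (\ref{ADD}) and the choice of $\Rc_{n+1}$, the value $f(\partial\Rc_n)$
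increases by at least $\delta^2/8$ at every late step. This is impossible, and
the claim is proved.

Let $\Rc$ consist of the projections that belong to $\Rc_n$ for all large $n$.
This is an orthogonal family. Since $\cf$ has uncountable cofinality, it
contains all but fewer than $\cf$ members of each $\Rc_n$. So a positive
element $b$ that it does not capture lies in every $\Jc(\Rc_n)$, and then
$bv = b(1 - \partial\Rc_n)v \to 0$. Thus $f(b) = 0$.
\end{proof}

\begin{theo}\label{TB}
Every state on $\Cc(H)$ restricts to a pure state on some masa of $\Cc(H)$.
Given countably many states, there is one masa on which they all restrict to
the same pure state.
\end{theo}

\begin{proof}
Let $f$ be a state and take $\Rc$ from Lemma \ref{REF}. Consider the pairs
$(a, b)$ of positive elements with $ab = 0$, $f(a) > 0$, and $f(b) > 0$. There
are at most $\cf$ of them. By recursion we can assign to each pair two members
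$r, r'$ of $\Rc$ with $ar \neq 0$ and $br' \neq 0$, never using a member twice.

Some projection $q \leq r + r'$ fails to commute with $a$ or with $b$.
Otherwise $a(r + r')$ and $b(r + r')$ would be central in the corner cut by
$r + r'$, because that corner is generated by its projections. The corner is
isomorphic to $\Cc(H)$, so both elements would be nonzero multiples of
$r + r'$, contrary to $ab = 0$. Choose one such $q$ for each pair.

The chosen projections are mutually orthogonal, so they lie in a masa $\Mx$.
This masa does not contain both members of any of the pairs. Hence the measure
that $f$ induces on the spectrum of $\Mx$ has only one point in its support,
and $f|_\Mx$ is pure. For a sequence of states $(f_n)$, apply this to
$\sum 2^{-n}f_n$.
\end{proof}

Together the two theorems show where the description of pure states by
commuting observables breaks down. Every pure state on $\Cc(H)$ takes definite
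values on some maximal commuting family, but for the state $f$ of Theorem
\ref{TA} those values are always shared with another state. In particular, the
hereditary subalgebra $\{a: f(a^*a) = f(aa^*) = 0\}$ has no commutative
approximate unit. By \cite{MSS}, the corresponding state on $\Bc(H)$ is not
multiplicative on any atomic masa, which is Koszmider's conclusion. More is
true, because the property in Theorem \ref{TA} is intrinsic to $\Cc(H)$. No
automorphism of $\Cc(H)$ carries $f$ to a diagonalizable state, even when, as
in \cite{PW}, there are outer automorphisms. The results here do not, however,
remove the continuum hypothesis from the theorem of \cite{AW}, since they do
not say whether $f$ is multiplicative on a nonatomic masa of $\Bc(H)$ itself.

\bigskip
\bigskip
\begin{thebibliography}{99}

\bibitem{AW}
C.\ Akemann and N.\ Weaver, Not all pure states on $\Bc(H)$ are
diagonalizable, preprint, 2006; published as $\Bc(H)$ has a pure state that is
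not multiplicative on any masa, {\it Proc.\ Nat.\ Acad.\ Sci.\ USA \bf 105}
(2008), 5313--5314.

\bibitem{A0}
J.\ Anderson, Pathology in the Calkin algebra, {\it J.\ Operator Theory \bf 2}
(1979), 159--167.

\bibitem{A2}
{---------}, A conjecture concerning the pure states of $\Bc(H)$ and a related
theorem, in {\it Topics in Modern Operator Theory}, pp.\ 27--43, Birkh\"auser,
1981.

\bibitem{BDS}
B.\ Balcar, J.\ Do\v ck\'alkov\'a, and P.\ Simon, Almost disjoint families of
countable sets, in {\it Finite and Infinite Sets (Eger, 1981)}, pp.\ 59--88,
North-Holland, 1984.

\bibitem{BPS}
B.\ Balcar, J.\ Pelant, and P.\ Simon, The space of ultrafilters on $N$
covered by nowhere dense sets, {\it Fund.\ Math.\ \bf 110} (1980), 11--24.

\bibitem{BV}
B.\ Balcar and P.\ Vojt\'a\v s, Almost disjoint refinement of families of
subsets of $N$, {\it Proc.\ Amer.\ Math.\ Soc.\ \bf 79} (1980), 465--470.

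\bibitem{Bl}
A.\ Blass, Combinatorial cardinal characteristics of the continuum, in
{\it Handbook of Set Theory}, pp.\ 395--489, Springer, 2010.

\bibitem{BP}
L.\ G.\ Brown and G.\ K.\ Pedersen, C*-algebras of real rank zero,
{\it J.\ Funct.\ Anal.\ \bf 99} (1991), 131--149.

\bibitem{D}
J.\ Dixmier, {\it Von Neumann Algebras}, North-Holland, 1981.

\bibitem{F}
I.\ Farah, {\it Combinatorial Set Theory of C*-algebras}, Springer, 2019.

\bibitem{HS}
U.\ Haagerup and E.\ St{\o}rmer, Equivalence of normal states on von Neumann
algebras and the flow of weights, {\it Adv.\ Math.\ \bf 83} (1990), 180--262.

\bibitem{HU}
C.\ Houdayer and Y.\ Ueda, Asymptotic structure of free product von Neumann
algebras, {\it Math.\ Proc.\ Cambridge Philos.\ Soc.\ \bf 161} (2016),
489--516.

\bibitem{J}
T.\ Jech, {\it Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KS}
R.\ V.\ Kadison and I.\ M.\ Singer, Extensions of pure states,
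{\it Amer.\ J.\ Math.\ \bf 81} (1959), 383--400.

\bibitem{K}
P.\ Koszmider, A non-diagonalizable pure state, {\it Proc.\ Nat.\ Acad.\
Sci.\ USA \bf 117} (2020); arXiv:2002.05230.

\bibitem{MSS}
A.\ W.\ Marcus, D.\ A.\ Spielman, and N.\ Srivastava, Interlacing families II:
mixed characteristic polynomials and the Kadison--Singer problem,
{\it Ann.\ of Math.\ \bf 182} (2015), 327--350.

\bibitem{PW}
N.\ C.\ Phillips and N.\ Weaver, The Calkin algebra has outer automorphisms,
{\it Duke Math.\ J.\ \bf 139} (2007), 185--202.

\bibitem{SS}
S.\ Shelah and J.\ Stepr\=ans, Masas in the Calkin algebra without the
continuum hypothesis, {\it J.\ Appl.\ Anal.\ \bf 17} (2011), 69--89.

\end{thebibliography}
\end{document}
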